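\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Prob}{\mathbb{P}}

\title{An exact criterion for synchronization of oscillators on a bidirectional ring with propagation delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ excitatory pulse-coupled oscillators on a bidirectional ring with delay $\alpha>0$ and refractory period $2\alpha$. For almost every initial condition, all pairs of neighbors except at most one become locked. From this we determine which rings reach $\alpha$-synchronization almost surely, apart from boundary values and countably many resonant coupling strengths: they are those for which $N\alpha$ lies in an explicit finite union of intervals. In the other rings an open set of initial conditions produces persistent waves. For fixed nonresonant parameters, the probability of asynchrony from uniform random phases is $e^{-\Theta(N)}$. The proofs rest on a volume estimate, in which a Jacobian is expanded as a sum over forests.

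\noindent\emph{keywords}: oscillator, synchronization, pulse coupling, delay, ring, wave, probability
\end{abstract}

\section{Introduction \& Review}

Fireflies, heart cells and wireless sensors keep a common rhythm by exchanging short signals. Usually a signal reaches only nearby units, and it takes time to get there. Both features make it hard to decide whether a common rhythm will emerge from an arbitrary start.

Mirollo and Strogatz \cite{MS} proved that oscillators with all-to-all excitatory coupling and no delay synchronize from almost every initial condition. Their proof shows that phase volume expands as long as no oscillators merge. Mathar and Mattfeldt \cite{MM} weakened the hypotheses and introduced a delay, again with all-to-all coupling.

For rings without delay, Vilar and Corral \cite{VC} treated unidirectional coupling, and D\'iaz-Guilera, P\'erez-Vicente and Arenas \cite{DPA} studied return maps for bidirectional coupling. N\'u\~nez, Wang and Doyle \cite{NWD} found the exact coupling threshold for global synchronization of an undelayed ring whose pulses can both advance and retard a phase.

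With delay, Nishimura and Friedman \cite{NF} proved convergence from sufficiently close initial phases, and gave probability bounds in terms of network density. Klinglmayr et al.\ \cite{KKBT} obtained global convergence by emitting pulses at random. Both use partly inhibitory responses. For excitatory coupling on locally connected networks, Ferrari et al.\ \cite{FSGH} proved almost sure convergence for three nodes and described the fixed points in the presence of delays. Waves that circulate in rings are a classical phenomenon \cite{IG,BCS}.

Our starting point is the ring of Yang \cite{Y}, in which a pulse advances a phase $\phi$ by $\rho\phi+\epsilon$. Yang showed that a synchronized pair of neighbors recovers from the pulses of its other neighbors. In simulations with $N=200$, $\rho=0.3$ and $\epsilon=0.01$, Yang saw asynchrony for some small delays and none for $\alpha\geqslant0.1$. This was explained heuristically, by replacing a neighbor with its average influence. To our knowledge, no global convergence theorem is known for this delayed ring.

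In this paper we analyze the dynamics without averaging. Put
\begin{equation}\label{constants}
\begin{gathered}
\theta=\frac{1-\epsilon}{1+\rho},\qquad x^*=\frac{1-\epsilon+2\alpha}{2+\rho},\qquad T^*=2x^*-2\alpha,\\
\lambda_q=\min\{q\theta,\ x^*+(q-1)T^*\}.
\end{gathered}
\end{equation}
With $q=\lfloor N\alpha\rfloor+1$, the ring synchronizes almost surely if $N\alpha<\lambda_q$, and fails to do so on an open set if $N\alpha>\lambda_q$ (Theorem \ref{th:criterion}). For large $N$ the probability of failure lies between $e^{-CN}$ and $e^{-cN}$ (Theorem \ref{th:prob}). For example, with Yang's values of $\rho,\epsilon$ and $\alpha=0.1$, synchronization is almost sure exactly when
\[
N\in\{3,4,5,10,11,12,13,20,21,30\}.
\]

Two restrictions apply to the convergence statements. First, we exclude countably many resonant values of $\rho$. Second, Yang lets an oscillator respond to each neighbor only once per cycle, and we do not impose this additional rule. We prove that it has no effect when
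\[
\alpha\geqslant\alpha_0:=\frac{\rho\theta}{2(1+\rho)},
\]
and $\alpha_0<0.088$ for Yang's values. So our results hold for all admissible delays without the rule, and for $\alpha\geqslant\alpha_0$ with it.

After constructing the asynchronous states in Section \ref{sec:waves}, we proceed in three steps.
\begin{description}
\item[Step 1] Two neighbors fire alternately until they lock, and then they stay locked.
\item[Step 2] It is exponentially unlikely that several edges remain unlocked for a long time (Theorem \ref{th:volume}). The idea of using volume comes from \cite{MS}. The difficulty here is that locked groups carry waves, which destroy volume and can undo earlier expansion.
\item[Step 3] We classify the trajectories with at most one unlocked edge. Those that fail to synchronize must wind around the ring about $N\alpha$ times or more, which is unlikely for random initial phases.
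\end{description}

\section{The Model}

There are $N\geqslant3$ oscillators, indexed modulo $N$. We call $i+1$ the right neighbor of $i$. Throughout, $\rho>0$, $0<\epsilon<1$ and $0<2\alpha<\theta$.
\begin{description}
\item[Driving and firing] Each phase $\phi_i$ grows at unit speed. When it reaches $1$, the oscillator fires and its phase becomes $0$.
\item[Delay] The pulse reaches both neighbors after time $\alpha$.
\item[Coupling] A pulse that meets the phase $\phi$ is ignored if $\phi\leqslant2\alpha$. It adds $J(\phi)=\rho\phi+\epsilon$ if $2\alpha<\phi<\theta$, and it makes the oscillator fire if $\phi\geqslant\theta$. At equal times, spontaneous firings come first and pulses are then applied one by one.

The refractory interval is written $[0,2\alpha)$ in \cite{Y}. We include its endpoint, as is needed for the statement there that a pair at distance at most $\alpha$ ignores each other's pulses.
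\item[Initial condition] At time $0$ no pulse is in transit. The measure $\Prob$ is Lebesgue measure on the initial phases in $[0,1)^N$.
\item[Firing times] The $n$th firing of $i$ is denoted by $(i,n)$ and its time by $t_i(n)$. We add a \emph{virtual} firing $(i,0)$ at time $t_i(0)=-\phi_i(0)$, which sends no pulse. The intervals $(t_i(n),t_i(n+1)]$ are the \emph{cycles} of $i$. Their lengths lie in $(2\alpha,1]$.
\item[$\alpha$-synchronization] The ring is $\alpha$-synchronized when all neighboring phases are within $\alpha$ on the circle $\mathbb R/\mathbb Z$. We write $P_N$ for the probability that this never happens.
\end{description}
When a pulse arrives, its sender has phase $\alpha$. In an $\alpha$-synchronized ring the receiver is therefore refractory, and no phase ever jumps again.

We shall use the function
\[
g(x)=1-J(x)+2\alpha-x,
\]
which has slope $-(1+\rho)$. Direct substitution gives
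\[
1-J(\theta)=\theta,\quad 1-J(x^*)=T^*,\quad g(\theta)=2\alpha,\quad g(x^*)=x^*,
\]
and $2\alpha<x^*<\theta<T^*<1$. Jumps that do not cause a firing have size between $b:=J(2\alpha)$ and $1-\theta$.

The parameters are \emph{nonresonant} if $x^*$ does not belong to the ring $\mathbb Z[\rho,\alpha,\epsilon]$. For fixed $\alpha$ and $\epsilon$, only countably many $\rho$ are resonant. Indeed, such a $\rho$ is a root of $(2+X)Q(X)-(1-\epsilon+2\alpha)$ for some $Q\in\mathbb Z[\alpha,\epsilon][X]$, and this polynomial does not vanish at $X=-2$.

\section{Phenomena of asynchrony}\label{sec:waves}

\begin{theorem}\label{th:waves}
The following hold with or without the respond-only-once rule.
\begin{enumerate}
\item[(a)] If $\lambda_q<N\alpha<q$ for an integer $q$, then a nonempty open set of initial conditions never reaches $\alpha$-synchronization.
\item[(b)] There is $C=C(\alpha,\rho,\epsilon)$ such that $P_N\geqslant e^{-CN}$ for all large $N$.
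\end{enumerate}
\end{theorem}

\begin{proof}
(a) In Case 1, where $N\alpha>q\theta$, put $T=N\alpha/q$. In Case 2, where $N\alpha\leqslant q\theta$, take any $T\in(\theta,T^*)$. Give oscillator $i\in\{1,\dots,N\}$ the schedule
\[
\sigma+nT+(i-1)\alpha,\qquad n\in\mathbb Z,
\]
with $\sigma$ chosen so that no scheduled time is $0$. In Case 2 we take $\sigma$ small and positive.

Call $i$ a \emph{leader} if it has a scheduled time $d_i\in(0,\alpha)$. Otherwise let $-d_i$ be its last scheduled time before $0$. Fix $0<\eta<\frac12\min(T-\theta,1-T)$, and consider the open box of initial conditions
\begin{equation}\label{box}
\phi_i(0)=\begin{cases}1-d_i+\eta_i&\text{for leaders},\\ d_i-\eta_i&\text{otherwise},\end{cases}
\qquad 0<\eta_i<\min(\eta,d_i).
\end{equation}

Each leader fires spontaneously, less than $\eta$ ahead of schedule. It starts a \emph{front}, which moves one place to the right in each time $\alpha$. The first front to reach a non-leader does so between $T-2\eta$ and $T$ after its virtual firing, and makes it fire. Later fronts do the same, provided that they follow each other at intervals in $(\theta,1)$.

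Pulses sent backwards along a front meet the phase $2\alpha$ and are ignored. The backward pulse of a leader is ignored too, because the leader is ahead of schedule and its left neighbor is behind. In Case 2 the edge $\{N,1\}$ is an exception, which we treat below.

\begin{description}
\item[Case 1: a rotating wave.] Since $N\alpha=qT$, the schedule is consistent around the ring. There are $q$ fronts, at intervals within $\eta$ of $T$, and they circulate forever.

\item[Case 2: a pacemaker.] Put $m=q-1$ and $x=N\alpha-mT$. Then $x^*<x\leqslant\theta$. The fronts present initially are those with $-m\leqslant n\leqslant0$. Oscillator $1$ leads front $0$, and $N$ is not a leader. Write $A_n+(i-1)\alpha$ for the time at which front $n$ passes $i$. For small $\eta$, the successive differences of $A_{-m},\dots,A_0$ lie in $(\theta,T^*)$.

The first pulse of oscillator $1$ meets $N$ at a phase $y$ close to $T+2\alpha-x$, so $y\in(2\alpha,x^*)$. After such a pulse the spontaneous cycle of $N$ would have length $1-J(y)>T^*$. Hence the next front still makes $N$ fire.

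Suppose that the differences of $A_{n-m},\dots,A_n$ lie in $(\theta,T^*)$. The pulse that $N$ sends on front $n-m$ meets oscillator $1$ at the phase
\[
x_n=N\alpha-(A_n-A_{n-m})\in(x^*,\theta].
\]
Equality requires $m=0$ and $N\alpha=\theta$, and then a single front circulates forever. Otherwise oscillator $1$ starts a new front at $A_{n+1}=A_n+1-J(x_n)$, and this difference again lies in $(\theta,T^*)$. Its pulse meets $N$ at the phase $g(x_n)\in(2\alpha,x^*)$, so the next front again makes $N$ fire. By induction this goes on forever.
\end{description}
In both cases jumps never cease, and no oscillator responds twice to the same neighbor in one cycle.

(b) For large $N$, choose $q$ so that $T=N\alpha/q$ lies in the middle third of $(\theta,1)$, and take $\eta=(1-\theta)/10$. The box (\ref{box}) has volume $\prod_i\min(\eta,d_i)$. If $\sigma$ is uniform on $(0,T)$, the distance from $0$ to the schedule of $i$ is uniform on $(0,T/2)$, and it is at most $d_i$. So the mean of the logarithm of the volume is at least $-CN$, and some $\sigma$ attains this bound.
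\end{proof}

For $N=200$, $\rho=0.3$ and $\epsilon=0.01$, part (a) applies to every $\alpha\in[0.02,\theta/2)$, because $q\theta<q-1$ for $q\geqslant5$. Thus asynchrony has positive probability even at $\alpha=0.1$ and $\alpha=0.2$, where \cite{Y} reports only synchrony.

\section{Analysis of the Dynamics}

\subsection{Stability of locking}

\begin{lemma}\label{lem:cycle}
Let $(t,t']$ be a cycle of $i$.
\begin{enumerate}
\item[(a)] If one of the neighbors sends no pulse that arrives in $(t+2\alpha,t']$, then $t'-t\geqslant\theta$.
\item[(b)] If $\alpha\geqslant\alpha_0$, then at most one pulse from each neighbor arrives in $(t+2\alpha,t']$. So the respond-only-once rule changes no trajectory.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that consecutive pulses of a neighbor $h$, sent at $s<s'$, both arrive in $(t+2\alpha,t']$. Then $t+\alpha<s<s'<t'$, so no pulse of $i$ reaches $h$ during $(s,s']$.

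We prove (a) by induction on the firing time $t'$. If at least two pulses arrive from the other neighbor, the preceding remark and the induction hypothesis give $t'-t>s'-s\geqslant\theta$. If none arrives, the length is $1$. If one arrives, at phase $x$, the length is either $x\geqslant\theta$ or $1-J(x)>\theta$.

For (b), two such pulses would be at least $\theta$ apart, by (a). The first raises the phase above $2\alpha+b$. The phase would therefore exceed $2\alpha+b+\theta\geqslant1$ before the second arrives, which is impossible.
\end{proof}

The next lemma is a one-sided form of Theorem 1 of \cite{Y}.

\begin{lemma}\label{lem:order}
If $i,j$ are neighbors and $t_j(m)\leqslant t_i(n)+\alpha$, then $t_j(m+1)\leqslant t_i(n+1)+\alpha$.
\end{lemma}

\begin{proof}
Suppose not. Then no pulse of $j$ reaches $i$ in $(t_i(n)+2\alpha,t_i(n+1)]$. By Lemma \ref{lem:cycle},
\[
t_j(m)+\theta\leqslant t_i(n+1)+\alpha<t_j(m+1).
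\]
So the pulse of $(i,n+1)$ makes $j$ fire before $t_j(m+1)$, a contradiction.
\end{proof}

Name the endpoints of an edge so that $t_j(0)\leqslant t_i(0)$, and put $s_{2n}=t_j(n)$ and $s_{2n+1}=t_i(n)$. Since $s_0\leqslant s_1<s_2$, Lemma \ref{lem:order} gives $s_r\leqslant s_{r+1}+\alpha$ for all $r$. Let
\[
\tau=\inf\{r:\ s_{r+1}-s_r\leqslant\alpha\}.
\]
If $\tau<\infty$, we say that the edge \emph{locks}. Lemma \ref{lem:order} then gives $|s_{r+1}-s_r|\leqslant\alpha$ for $r=\tau,\tau+2,\dots$, and we call each such pair of firings \emph{partners}. The pulses across an edge are therefore of two kinds.
\begin{itemize}
\item For $2\leqslant r<\tau$, the pulse sent at $s_r$ arrives in $(s_{r-1}+2\alpha,s_{r+1})$. It advances the receiver without making it fire. We call it a \emph{boost}. A cycle contains at most one boost from each side.
\item A pulse with $r\geqslant\tau$ arrives between $0$ and $2\alpha$ after its partner firing. It is either ignored or arrives exactly at that firing.
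\end{itemize}

If $e=\{i,i+1\}$ locks, the partner of $(i,n)$ is eventually $(i+1,n+\kappa_e)$, with a fixed $\kappa_e\in\{-1,0,1\}$. Put $\kappa_e=0$ if $e$ never locks. The \emph{winding number} of the trajectory is $W=\sum_e\kappa_e$.

\subsection{Firing equations}

For a firing $v=(i,n)$ with $n\geqslant1$, write $t_v=t_i(n)$ and $v^-=(i,n-1)$. Let $F_v$ be the time at which $v$ would occur under its boosts alone. If these arrive at times $t_{v^-}+x$ and $t_{v^-}+x'$, then
\begin{equation}\label{F}
F_v=t_{v^-}+1-\begin{cases}
0&\text{no boost},\\
\epsilon+\rho x&\text{one boost},\\
(2+\rho)\epsilon+\rho(x+x')+\rho^2\min(x,x')&\text{two boosts}.
\end{cases}
\end{equation}
The description of the pulses above gives
\begin{equation}\label{t}
t_v=\min\bigl(\{F_v\}\cup\{t_u+\alpha:\ u\text{ is a non-virtual partner of }v\}\bigr).
\end{equation}
If $t_v<F_v$, a partner that attains the minimum is said to \emph{trigger} $v$.

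\subsection{Estimation of the number of open edges}

An edge is \emph{open at time $L$} if no firing up to time $L$ has a partner across it. Let $U_L$ be the number of such edges, and let $\gamma=\frac b2\log(1+\rho)$.

\begin{theorem}\label{th:volume}
There is $C=C(\alpha,\rho)$ such that, for all $N$ and all integers $L\geqslant1$ and $k\geqslant2$,
\[
\Prob(U_L\geqslant k)\leqslant(CL)^{2N}e^{-\gamma(k-1)L}.
\]
In particular, almost surely at most one edge never locks.
\end{theorem}

We shall divide the initial conditions into at most $(CL)^{2N}$ sets, and map each set injectively into a cube with an exponentially large Jacobian.

\subsubsection{Patterns and operations}

Let $V$ be the set of firings up to time $L$, including the virtual ones. Let $(i,n_i)$ be the last firing of $i$ in $V$, so that $L\leqslant n_i\leqslant(L+1)/(2\alpha)$. The \emph{pattern} of a trajectory records the numbers $n_i$ and, for each edge, the endpoint that carries $s_0$ and the number $\min(\tau,2\max_in_i+2)$.

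There are at most $(C_1L)^{2N}$ patterns, where $C_1=C_1(\alpha)$. The pattern determines $V$, the partners in $V$, the boosts in the cycles that end in $V$, and the open edges. It does not record the triggers or the order of two boosts.

Fix a pattern with exactly $k\geqslant2$ open edges, and let $\Omega$ be its set of initial conditions. The open edges cut the ring into $k$ \emph{arcs}. On each arc choose integers $h_i$, with $|h_{i+1}-h_i|\leqslant1$, so that partners have the same \emph{level} $n+h_i$.

Call two non-virtual partners in $V$ \emph{linked}. Linked firings form paths. By (\ref{t}), $t_v$ is the minimum of $F_{v'}+\alpha\operatorname{dist}(v',v)$ over the firings $v'$ on the path of $v$. This minimum can be computed by a sweep to the right followed by a sweep to the left. For each linked pair, with $u$ to the left of $v$,
\begin{equation}\label{sweep}
G_v=\min(F_v,G_u+\alpha),\qquad t_u=\min(G_u,t_v+\alpha).
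\end{equation}
Here $G_v=F_v$ if $v$ has no link on its left, and $t_u=G_u$ if $u$ has no link on its right.

The \emph{stages} of oscillator $i$ are, in this order,
\[
t_{(i,0)},\ F_{(i,1)},\ G_{(i,1)},\ t_{(i,1)},\ \dots,\ F_{(i,n_i)},\ G_{(i,n_i)},\ t_{(i,n_i)}.
\]
We call the two minima in (\ref{sweep}) the right and the left \emph{clip}. Boosts and clips together are \emph{operations}. An operation belongs to an edge, has one input stage at each endpoint, and has one output stage:
\begin{center}
\begin{tabular}{lll}
operation&inputs&output\\\hline
boost sent by $u$ into the cycle ending at $v$&$t_u,\ t_{v^-}$&$F_v$\\
right clip of $(u,v)$&$G_u,\ F_v$&$G_v$\\
left clip of $(u,v)$&$G_u,\ t_v$&$t_u$
\end{tabular}
\end{center}
An operation is \emph{contained} in its output and in all later stages of the same oscillator. It is contained in a pair of stages if it is contained in one of them.

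For each edge $e$ we form the following list of pairs of stages.
\begin{enumerate}
\item The initial stages of the two endpoints.
\item The inputs of the boosts on $e$, in order of time.
\item The \emph{reading} of $e$. This is the pair $t_u,F_v$ of the last boost on $e$, or the initial pair again if there is no boost.
\item The inputs of the clips on $e$, in order of level, each right clip before its left clip.
\item The final stages of the two endpoints.
\end{enumerate}
The table shows that, along this list, the stage at each endpoint never moves backwards. It also shows that an operation on $e$ is contained exactly in the entries after its own.

An operation on an adjacent edge whose output is at an endpoint of $e$ is contained in all entries from some point on. We say that it \emph{enters} the list of $e$ between the two consecutive entries where this begins. Every operation enters exactly one list.

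Let $Y_e$ be the right stage minus the left stage in the reading of $e$. Then $|Y_e|\leqslant1$, since a boost satisfies $t_{v^-}<t_u<F_v\leqslant t_{v^-}+1$. For an open edge $e_0$ define
\[
\Phi:\Omega\to[-1,1]^N,\qquad \Phi=\bigl(t_1(0),\ (Y_e)_{e\ne e_0}\bigr).
\]
The edge $e_0$ has no clip. It has at least one boost, because $s_3\leqslant1\leqslant L$.

\subsubsection{Linear equations for differences}

Take arbitrary numbers $\xi_i$, one for each oscillator, and $f_o$, one for each operation. For a stage $X$ of oscillator $i$ put
\begin{equation}\label{delta}
\delta X=\xi_i+\sum_{o\text{ contained in }X}\pm f_o .
\end{equation}
The sign is $+$ if $i$ is the right endpoint of the edge of $o$, and $-$ otherwise. For a pair $P$ let $\mu(P)=\delta(\text{right stage})-\delta(\text{left stage})$. We write $\mu_o$ for its value on the inputs of $o$, $a_e$ for its value on the initial pair of $e$, and $w_e$ for its value on the reading. Consecutive entries $P,P'$ of a list satisfy
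\begin{equation}\label{lag}
\mu(P')=\mu(P)+f_P-\sum_{o\text{ enters between }P\text{ and }P'}f_o,
\end{equation}
where $f_P=0$ if $P$ is the initial pair or the reading. So an operation moves an amount of lag from one edge to the next. A similar bookkeeping of lags is used for undelayed rings in \cite{NWD}.

The difference of two trajectories in $\Omega$ has the form (\ref{delta}), with
\begin{equation}\label{c}
f_o=c_o\mu_o,\qquad c_o\geqslant\rho\ \text{ for boosts},\qquad -1\leqslant c_o\leqslant0\ \text{ for clips}.
\end{equation}
This follows from (\ref{F}) and (\ref{sweep}), because the difference of two minima is a convex combination of the differences of their arguments.

Now fix any coefficients $c_o$ in these ranges. Introduce unknowns $z_o$, put $f_o=|c_o|z_o$, and define
\[
R_o=z_o-\mu_o\ \text{ for boosts},\qquad R_o=z_o+\mu_o\ \text{ for clips}.
\]
Solutions of (\ref{c}) correspond to solutions of $R=0$. We study the square linear map
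\[
\Psi(\xi,z)=\bigl(\xi_1,\ (w_e)_{e\neq e_0},\ R\bigr).
\]

\subsubsection{The determinant as a sum over forests}

Form a directed graph whose vertices are the operations and two more points $\bot$ and $\top$. The point $\bot$ stands for all initial pairs, and $\top$ for all final pairs. Two arrows leave each operation $o$.
\begin{itemize}
\item The \emph{straight} arrow goes to the adjacent entry of its own list, in the direction away from the reading. Its weight is $1$ for a boost and $1+c_o$ for a clip.
\item The \emph{sideways} arrow goes to the list that $o$ enters. Of the two entries between which $o$ enters, it ends at the one farther from the reading. Its weight is $|c_o|$.
\end{itemize}
All weights are nonnegative. A choice of one arrow at each operation is \emph{good} if it has no cycle and the path from the last boost on $e_0$ ends at $\bot$. The weight of a choice is the product of the weights of its arrows. The following expansion is a case of the all minors matrix-tree theorem \cite{Ch}; we include its proof.

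\begin{lemma}\label{lem:forest}
The number $|\det\Psi|$ is the total weight of the good choices, and it is positive. Consequently $\Phi$ is injective on $\Omega$.
\end{lemma}

\begin{proof}
Replace $\xi$ by $\xi_1$ and the $a_e$ with $e\ne e_0$. Add $a_{e_0}$ as an independent variable and $-\sum_ea_e$ as a further row. Then replace each variable $a_e$ by $w_e$, which differs from it by a linear form in $z$. None of these steps changes the absolute value of the determinant. The rows $\xi_1$ and $w_e$ $(e\neq e_0)$ are now coordinates, and we delete them together with their columns.

Let each arrow out of $o$ carry a flow equal to its weight times $z_o$. From each row $R_o$ subtract the original row of the adjacent entry nearer to the reading, if that entry is an operation. By (\ref{lag}), the new row is the outflow minus the inflow at $o$. The only extra term is $-w_{e_0}$, at the last boost $o^*$ on $e_0$. In the same way, subtracting the original rows of the first boosts turns $-\sum_e a_e$ into minus the inflow at $\bot$.

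The resulting matrix has rows indexed by the operations and $\bot$. Write $\mathbf 1_o$ for the coordinate vectors, with $\mathbf 1_\top=0$. The column of $w_{e_0}$ is $-\mathbf 1_{o^*}$, and the column of $z_o$ is
\[
\sum_{\text{arrows }o\to o'}\text{weight}\cdot(\mathbf 1_o-\mathbf 1_{o'}).
\]
Expand the determinant by multilinearity, so that each term is a choice of arrows. If the choice has a cycle, the columns on the cycle sum to zero. If $o^*$ leads to $\top$, the columns on its path and the column of $w_{e_0}$ sum to zero. For a good choice the latter sum is $-\mathbf 1_\bot$, and the block of the operations is the identity minus a nilpotent matrix. So all good choices contribute their weights with the same sign.

For positivity, choose the straight arrow at every boost and any arrow of positive weight at every clip. All boosts then lead to $\bot$. Order the clips of an arc by level, and within one level in the order of the two sweeps. An arrow from a clip $o$ to a clip $o'$ implies that $o$ is contained in the inputs of $o'$, and hence that $o$ precedes $o'$. So there is no cycle, and the choice is good.

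If two points of $\Omega$ have the same image under $\Phi$, their difference lies in the kernel of $\Psi$ for some coefficients (\ref{c}). Hence the points are equal.
\end{proof}

\subsubsection{Expansion of volume}

Divide $\Omega$ into finitely many measurable \emph{pieces}, according to the argument that attains each minimum in (\ref{F}) and (\ref{sweep}). In a tie select the first argument. On a piece the coefficients are fixed: they are $\rho$ or $\rho+\rho^2$ for boosts, and $0$ or $-1$ for clips. Fix one arc $I_0$.

\begin{lemma}\label{lem:jac}
On each nonempty piece $\Phi$ is the restriction of an affine map. If $e_0$ is a suitable one of the two open edges at the ends of $I_0$, this map satisfies
\[
|\det D\Phi|\geqslant(1+\rho)^{\frac12\left((k-1)b(L-1)-N\right)} .
\]
\end{lemma}

\begin{proof}
\emph{Reduction to $\Psi$.} Consider the equations $f_o=c_o\mu_o$ in the unknowns $f$. For each clip, replace the unknown $f_o$ by the value of $\delta$ on its output. This change of variables has determinant $\pm1$. The equation of a clip now says that $\delta$ is the same on its output and on its selected input. The equation of a boost expresses $f_o$ through its inputs.

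Take one trajectory in the piece. Order the unknowns by time, using the arrival time for a boost and the value of the output for a clip. Break ties at one oscillator by the order of stages. Each equation then expresses its unknown through earlier ones, so the system is triangular with determinant $\pm1$. The same ordering shows that all stages are affine on the piece.

The identity $\det(I-AB)=\det(I-BA)$ now gives $|\det(\partial R/\partial z)|=1$. Taking a Schur complement, we obtain $|\det D\Phi|=|\det\Psi|$.

\emph{A large set of boosts.} The \emph{ancestry} of a stage is the following backward path. From the output of a clip, go to its selected input. From any other stage, go to the preceding stage of the same oscillator. The path stays in one arc, and by the ordering above it ends at an initial stage. A boost lies on the ancestry if its output does.

In an arc of $\ell$ oscillators, take the ancestry of the final stage of the leftmost oscillator $i$. Suppose that it carries $\beta$ boosts and has $\nu$ steps of the form $F_v\to t_{v^-}$. These steps lower the level by one and the others preserve it, so $\nu\geqslant n_i-\ell+1$. Each of these steps goes back in time by $1$ minus the jumps of its boosts, and no step goes forward. The ancestry ends at a time greater than $-1$. Hence $t_i(n_i)+1\geqslant\nu-\beta$.

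On the other hand, $i$ is an endpoint of an open edge, so each of its cycles in $V$ after the first contains a boost. Thus $t_i(n_i)\leqslant n_i-(n_i-1)b$. Together these inequalities give
\[
\beta\geqslant b(L-1)-\ell .
\]
So the ancestries chosen in the arcs other than $I_0$ carry at least $(k-1)b(L-1)-N$ boosts. At least half of them arrive from the same side. Let $S$ be the set of these. By symmetry we may assume that they arrive from the left. Let $e_0$ be the open edge at the left end of $I_0$. Then no boost of $S$ belongs to $e_0$.

\emph{Many good choices.} For $S'\subseteq S$, choose the sideways arrow at the boosts of $S'$, the straight arrow at the other boosts, and the arrow of weight $1$ at each clip. We claim that this choice is good. The last boost on $e_0$ leads straight to $\bot$, so only cycles have to be excluded.

Suppose that $Z$ is a cycle. By the proof of Lemma \ref{lem:forest}, it passes through $S'$. Let $f_o$ and $p_o$ be the indicators that $Z$ uses the sideways and the straight arrow of $o$, respectively. Define $\delta$ by (\ref{delta}) with these $f_o$ and with $\xi=0$. The cycle enters each operation as often as it leaves it, and it avoids $\bot$ and $\top$. Applying (\ref{lag}) along each list, starting from $a_e=0$, therefore gives
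\[
\mu_o=p_o\ \text{ at boosts},\qquad w_e=0,\qquad \mu_o+f_o=-p_o\ \text{ at clips},
\]
and $\mu=0$ on the final pair. Hence $\delta$ has one common value on all final stages.

At a clip with $c_o=0$ we have $f_o=0$. At a clip with $c_o=-1$ we have $p_o=0$, so $\mu_o+f_o=0$. In both cases $\delta$ is the same on the output and on the selected input. Along an ancestry, $\delta$ therefore changes only at boosts in $S'\cap Z$.

It follows that the final value of $\delta$ at the leftmost oscillator of an arc is the number of boosts of $S'\cap Z$ on its ancestry. This number is zero for $I_0$ and positive for some other arc. The contradiction proves the claim.

By Lemma \ref{lem:forest}, $|\det\Psi|\geqslant\sum_{S'\subseteq S}\rho^{|S'|}=(1+\rho)^{|S|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:volume}]
Group the pieces of $\Omega$ according to the two choices of $e_0$. On each group $\Phi$ is injective, has its image in $[-1,1]^N$, and satisfies the bound of Lemma \ref{lem:jac}. Since $(k-1)b\leqslant N$,
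\[
\Prob(\Omega)\leqslant2\cdot2^N(1+\rho)^Ne^{-\gamma(k-1)L}.
\]
Now sum over the patterns with at least $k$ open edges. The last assertion follows by taking $k=2$ and letting $L\to\infty$.
\end{proof}

\subsection{Possible outcomes}

\begin{theorem}\label{th:outcomes}
Almost every trajectory either reaches $\alpha$-synchronization in finite time or is of one of the following types.
\begin{description}
\item[Rotating wave.] All edges lock. Eventually every firing comes exactly $\alpha$ after its partner on one fixed side, and $|W|\theta\leqslant N\alpha<|W|$.
\item[Pacemaker.] Exactly one edge never locks. Infinitely many firings at one of its ends start a chain of triggers that runs around the ring to the other end. For some integer $0\leqslant m\leqslant|W|$ we have $\lambda_{m+1}\leqslant N\alpha<m+1$.
\item[Antiphase pair.] Exactly one edge never locks. Eventually all pulses across it meet the phase $x^*$, and $N\alpha\geqslant\lambda_1$.
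\end{description}
For nonresonant parameters the last type has probability zero.
\end{theorem}

\begin{proof}
By Theorem \ref{th:volume} we may assume that at most one edge never locks. We consider only times long after the other edges have locked.

Call a firing \emph{early} if the cycle that it ends is shorter than $1$. If $u$ triggers $v$, then $v$ is early. Since $t_v=t_u+\alpha$ and $t_{v^-}\leqslant t_{u^-}+\alpha$, the firing $u$ is early too. If $u$ has no boost, it is in turn triggered, necessarily from its other side. So a trigger can be traced back in one direction for as long as no boosted firing is met.

\medskip\noindent\textbf{Case 1: all edges lock.}
There are no late boosts. Hence a late early firing $(i,n)$ ends a chain of $N$ triggers around the ring. If the chain runs to the right, then $t_i(n)-t_i(n-W)=N\alpha$. This is a sum of $W$ cycle lengths, one of which is less than $1$, so $W>N\alpha$. A chain that runs to the left gives $-W>N\alpha$.

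If $|W|\leqslant N\alpha$, all late cycles therefore have length $1$, and the ring is $\alpha$-synchronized.

Otherwise assume by symmetry that $W>N\alpha$. Following partners around the ring gives $t_i(n)-t_i(n-W)\leqslant N\alpha<W$, so early firings never stop. All late ones are triggered from the left. Thus every edge has a late pair of partners, $u$ on the left and $v$ on the right, with $t_v=t_u+\alpha$.

This equality passes to the next pair $u^+,v^+$. That is clear if $v^+$ is early. If it is not, then $t_{v^+}=t_u+1+\alpha\geqslant t_{u^+}+\alpha$, and equality holds because the two are partners. So we have a rotating wave. Pulses from the right meet the phase $2\alpha$, and by Lemma \ref{lem:cycle} all late cycles have length at least $\theta$. Hence $W\theta\leqslant N\alpha$.

\medskip\noindent\textbf{Case 2: one edge never locks.}
Let this edge be $\{N,1\}$. Put $A_n=t_1(n)$ and $B_n=t_N(n+W)$. These firings are joined by a chain of partners, so $|B_n-A_n|\leqslant(N-1)\alpha$. Oscillators $1$ and $N$ fire alternately, so
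\[
A_{n+m}<B_n<A_{n+m+1}
\]
with $m\in\{W-1,W\}$. Exchanging the roles of $A$ and $B$ replaces $m$ by $-m-1$. We may therefore assume that $0\leqslant m\leqslant|W|$.

The boosts across the edge meet the phases
\[
x_n=B_{n-m}+\alpha-A_n,\qquad y_n=A_{n+m+1}+\alpha-B_n,
\]
which lie in $(2\alpha,\theta)$. Oscillator $1$ is not triggered at late times, since that would give $A_n=B_n+(N-1)\alpha>B_n$. Therefore
\begin{equation}\label{AB}
A_{n+1}-A_n=1-J(x_n),\qquad B_{n+1}-B_n\leqslant1-J(y_n),\qquad y_n=g(x_{n+m}).
\end{equation}

Let $\bar x$ be a limit point of the Ces\`aro means of $x_n$. Since $B_n-A_n$ is bounded, (\ref{AB}) gives $g(\bar x)\leqslant\bar x$. Hence $x^*\leqslant\bar x\leqslant\theta$. Moreover,
\begin{equation}\label{length}
x_{n+m}+(A_{n+m}-A_n)=B_n+\alpha-A_n\leqslant N\alpha .
\end{equation}
Averaging gives $\bar x+m(1-J(\bar x))\leqslant N\alpha$. The left side is affine in $\bar x$. Its values at $x^*$ and $\theta$ are $x^*+mT^*$ and $(m+1)\theta$. Hence $\lambda_{m+1}\leqslant N\alpha$.

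If oscillator $N$ is triggered infinitely often, then equality holds in (\ref{length}) for infinitely many $n$. So $N\alpha<\theta+m<m+1$, and we have a pacemaker.

Otherwise the inequality in (\ref{AB}) is eventually an equality, which gives $x_{n+m+1}=g(y_n)=g(g(x_{n+m}))$. The affine map $g$ is expanding and the sequence is bounded. So eventually $x_n=y_n=x^*$, and we have an antiphase pair.

\medskip
Finally, by (\ref{F}) and (\ref{t}), each difference of two firing times is a piecewise affine function of the initial phases. It has at most countably many pieces, with constant terms in $\mathbb Z[\rho,\alpha,\epsilon]$. For nonresonant parameters, the equation $x_n=x^*$ therefore confines the initial phases to a countable union of hyperplanes.
\end{proof}

We use an arithmetic condition here because instability alone is not enough. Triggers erase information, and an open set of a delayed pulse-coupled system can land exactly on an unstable orbit \cite{TWG}.

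\subsection{The criterion for synchronization}

\begin{theorem}\label{th:criterion}
Let $q=\lfloor N\alpha\rfloor+1$.
\begin{enumerate}
\item[(a)] If $N\alpha<\lambda_q$ and the parameters are nonresonant, then almost every initial condition reaches $\alpha$-synchronization in finite time. For $q=1$ nonresonance is not needed.
\item[(b)] If $N\alpha>\lambda_q$, then a nonempty open set of initial conditions never reaches it.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) is Theorem \ref{th:waves}(a). For (a) we exclude the three types in Theorem \ref{th:outcomes}. A rotating wave has $|W|\geqslant q$, so $N\alpha\geqslant q\theta\geqslant\lambda_q$. A pacemaker has $m+1\geqslant q$, so $N\alpha\geqslant\lambda_{m+1}\geqslant\lambda_q$. An antiphase pair has probability zero for nonresonant parameters, and is impossible when $N\alpha<\lambda_1$.
\end{proof}

The intervals of synchronization are thus $q-1\leqslant N\alpha<\lambda_q$. They are empty once $q\geqslant1/(1-\theta)$.

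\begin{corollary}
Let $\rho=0.3$ and $\epsilon=0.01$. With or without the respond-only-once rule, $P_N=0$ holds exactly for
\begin{align*}
N&\in\{3,4,5,10,11,12,13,20,21,30\}&&\text{if }\alpha=0.1,\\
N&\in\{3,5,6,7,10,11,15\}&&\text{if }\alpha=0.2.
\end{align*}
\end{corollary}

\begin{proof}
Here $\theta=99/130$ and $\alpha_0<0.088$, so Lemma \ref{lem:cycle}(b) applies. The values of $x^*$ are $119/230$ and $139/230$. Neither lies in $\mathbb Z[1/10]$, so both cases are nonresonant. The numbers $230\lambda_q$ for $q=1,2,3,4$ are $119,311,503,695$ if $\alpha=0.1$, and $139,325,511,697$ if $\alpha=0.2$. For $q\geqslant5$ we have $\lambda_q\leqslant q\theta<q-1$. Now apply Theorem \ref{th:criterion}.
\end{proof}

\subsection{Probability of asynchrony}

\begin{theorem}\label{th:prob}
For fixed nonresonant $\alpha,\rho,\epsilon$ there are $c,C>0$ such that
\[
e^{-CN}\leqslant P_N\leqslant e^{-cN}\qquad\text{for all large }N.
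\]
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{th:waves}(b). By Theorem \ref{th:outcomes}, almost every trajectory that fails to synchronize has $|W|>N\alpha-1$. Let $W_L$ be the sum of $\kappa_e$ over the edges that are not open at time $L$. Then $|W-W_L|\leqslant U_L$, and so
\[
P_N\leqslant\Prob(U_L\geqslant N\alpha/2)+\Prob(|W_L|\geqslant N\alpha/2-1).
\]
For $N\alpha\geqslant4$, Theorem \ref{th:volume} bounds the first term by
\[
\exp\bigl(N(2\log(C'L)-\gamma\alpha L/4)\bigr),
\]
where $C'$ is the constant of that theorem. Fix $L$, independently of $N$, so that this is at most $e^{-N}$.

Reflection of the ring preserves $\Prob$ and changes the sign of $W_L$, so $W_L$ has mean zero. The contribution of an edge to $W_L$ is determined by the firings of its endpoints up to time $L+\alpha$. Influence needs time $\alpha$ to cross an edge, so this contribution depends only on the initial phases within distance $L/\alpha+1$ of the endpoints. Changing one initial phase therefore changes $W_L$ by at most a constant $D=D(L,\alpha)$.

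McDiarmid's inequality \cite{McD} states that a function of $N$ independent variables with this property deviates from its mean by $s$ or more with probability at most $2\exp(-2s^2/(ND^2))$. Taking $s=N\alpha/2-1$ completes the proof.
\end{proof}

\section{Conclusions}

For nonresonant parameters, lasting asynchrony on the delayed ring almost surely comes from a rotating wave or from a single pacemaker. Whether these can occur depends on the total delay $N\alpha$ around the ring, so a firing map built from a few neighbors, such as the one in \cite{Y}, cannot decide it. As $N$ grows, almost sure synchronization may be lost and regained several times before it disappears for good. Large rings nevertheless synchronize with probability exponentially close to one, however weak the fixed coupling is.

\section{Further works}

We have not decided the boundary cases $N\alpha=\lambda_q$, nor which resonant parameters give the antiphase pair positive probability. With the respond-only-once rule and $\alpha<\alpha_0$, our proof of Lemma \ref{lem:order} does not apply, because an oscillator may overtake a neighbor without locking to it. In that range we have proved only Theorem \ref{th:waves} for the model with the rule. Finally, the constants in Theorem \ref{th:prob} are too crude to predict the frequencies reported in \cite{Y} for $N=200$. It would be interesting to find the exact exponential rate of $P_N$ and its dependence on $\alpha$.

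\end{document}
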